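\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matH}{\mathbb{H}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\wdtM}{\widetilde{M}}
\newcommand{\bb}{\partial}

\title{A short proof of the quantitative Jungreis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucher, Frigerio and Pagliantini showed that, for $n\geq 4$, the simplicial volume of a compact hyperbolic $n$-manifold $M$ with geodesic boundary is at least $\vol(M)/v_n+\eta_n\vol(\bb M)$, where $v_n$ is the volume of the regular ideal $n$-simplex and $\eta_n>0$ depends only on $n$. We give a short proof of this inequality. We add to the volume cocycle an explicit coboundary which raises its value on fundamental cycles, while its norm stays at most $v_n$.
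\end{abstract}

\maketitle

\section*{Introduction}

Gromov's simplicial volume $\|M,\bb M\|$ of a compact manifold $M$ measures how many singular simplices, counted with real weights, are needed to represent the fundamental class of $M$~\cite{Gromov}. For a closed hyperbolic $n$-manifold, Gromov and Thurston~\cite{Gromov,Thurston} found its value to be $\vol(M)/v_n$, where $v_n$ denotes the volume of the regular ideal simplex of $\matH^n$.

\subsection*{Hyperbolic manifolds with geodesic boundary}
When $n\geq 3$, a nonempty geodesic boundary forces the strict inequality $\|M,\bb M\|>\vol(M)/v_n$. This was proved by Jungreis~\cite{Jung} and extended to manifolds with cusps by Kuessner~\cite{Kuessner}, in both cases by studying limits of almost minimal cycles. Bucher, Frigerio and Pagliantini then showed that for $n\geq 4$ the gap is at least proportional to the volume of the boundary. The purpose of this note is to give a simpler proof of their result.

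\begin{thmintro}[{\cite[Theorem 1]{BFP}}]\label{main:thm}
For every $n\geq 4$ there is $\eta_n>0$ such that every compact hyperbolic $n$-manifold $M$ with geodesic boundary satisfies
$$
\|M,\bb M\|\geq \frac{\vol(M)}{v_n}+\eta_n\cdot\vol(\bb M)\ .
$$
\end{thmintro}

In the opposite direction, Frigerio and Pagliantini~\cite{FP} proved that, among connected manifolds of a fixed dimension $n\geq 3$, the ratio $\vol(M)/\|M,\bb M\|$ tends to $v_n$ as $\vol(\bb M)/\vol(M)$ tends to $0$. As observed in~\cite{BFP}, the two results combine as follows.

\begin{corintro}
Along a sequence $M_i$ of compact connected hyperbolic $n$-manifolds with nonempty geodesic boundary, $n\geq 4$, the ratio $\vol(M_i)/\|M_i,\bb M_i\|$ tends to $v_n$ exactly when $\vol(\bb M_i)/\vol(M_i)$ tends to $0$.
\end{corintro}

\subsection*{Comparison with the original proof}
The only earlier proof of Theorem~\ref{main:thm} that we know of is the one in~\cite{BFP}. It approximates real cycles by rational ones, clears denominators, and turns the resulting straight integral cycle into a pseudomanifold. It then develops into $\matH^n$ the simplices surrounding each $(n-2)$-face of the boundary, compares their orientations, and adds up their angles. This produces a simplex of small volume at each such face, and a count of faces relates the number of small simplices to the simplicial volume of $\bb M$.

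None of these steps is needed here. We write down one cochain, formula~\eqref{beta:eq}, and check an inequality on a single simplex, Lemma~\ref{key:lemma}. The way in which the simplices of a cycle fit together enters only through the identity $\delta\beta(z)=\beta(\bb z)$. We obtain the same constant $\eta_n$ as~\cite{BFP}, and one more observation improves it by the factor $(n+1)/2$ (Remark~\ref{constant:rem}).

The geometric reason behind the theorem is still the one found in~\cite{BFP}: for $n\geq 4$, dihedral angles of simplices of almost maximal volume cannot add up to $\pi$. This idea goes back in turn to work of Francaviglia, Frigerio and Martelli on closed manifolds~\cite{FFM}. Estimating the simplicial volume by bounded cochains is Gromov's method~\cite{Gromov}, and cochains defined by angles are used for a different purpose in~\cite{BFR}. Our contribution is the cochain~\eqref{beta:eq} and the argument of Section~\ref{proof:sec}.

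The first two sections contain only known material. We quote two classical results, both also used in~\cite{BFP}: Thurston's straightening, and the description of simplices of maximal volume by Haagerup and Munkholm. The separate $3$-dimensional estimates of~\cite{BFP} are not discussed.

\section{Simplicial volume}\label{prelim:sec}

Let $M$ be a compact connected oriented $n$-manifold. Boundaries are always oriented by putting the outward normal first. A \emph{fundamental cycle} of $M$ is a real singular $n$-chain $z=\sum a_i\sigma_i$ whose boundary is a chain in $\bb M$ and which represents the fundamental class in $H_n(M,\bb M;\mathbb{R})$. In this case $\bb z$ represents the fundamental class of $\bb M$. The \emph{simplicial volume} $\|M,\bb M\|$ is the infimum of $\|z\|=\sum|a_i|$ over all fundamental cycles.

The definition is extended to nonorientable manifolds by halving the value on the orientation cover, and to disconnected ones by summing over components. Riemannian volumes obey the same rules, so it suffices to prove Theorem~\ref{main:thm} for connected oriented $M$.

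\subsection*{Cochains on the universal covering}
From now on $M$ is also hyperbolic with geodesic boundary. Its universal covering $\wdtM$ is a convex subset of $\matH^n$ whose boundary is a union of pairwise disjoint hyperplanes, which we call \emph{walls}.

By a \emph{$k$-simplex of $\wdtM$} we mean an ordered $(k+1)$-tuple of points of $\wdtM$, its \emph{vertices}. Geometric terms such as volume, angle and \emph{facet} (face of codimension one) refer to the convex hull of the vertices, and the simplex is \emph{nondegenerate} if this hull has dimension $k$.

A real function $f$ on $k$-simplices of $\wdtM$ which is invariant under deck transformations defines a singular cochain on $M$: lift a singular simplex and evaluate $f$ on the vertices of the lift. The coboundary of this cochain corresponds to the function
$$
\delta f(x_0,\ldots,x_{k+1})=\sum_{i=0}^{k+1}(-1)^i f(x_0,\ldots,\widehat{x}_i,\ldots,x_{k+1})\ .
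$$
We call $f$ \emph{alternating} if it changes sign when two vertices are exchanged. If $f$ is alternating, so is $\delta f$.

\subsection*{Volume cocycles}
For an $n$-simplex $\sigma$ of $\wdtM$, let $\omega(\sigma)$ be its volume, with the sign of the orientation given by the order of its vertices. For an $(n-1)$-simplex $\tau$ contained in a wall, let $\omega_\bb(\tau)$ be its signed $(n-1)$-dimensional volume, the wall being oriented as part of $\bb\wdtM$. These functions are alternating and invariant, and every fundamental cycle $z$ satisfies
\begin{equation}\label{vol:eq}
\omega(z)=\vol(M)\ ,\qquad \omega_\bb(\bb z)=\vol(\bb M)\ .
\end{equation}
This is the standard consequence of straightening~\cite[Chapter 6]{Thurston}. Since $\wdtM$ and its walls are convex, replacing each lifted singular simplex by the geodesic one with the same vertices defines a chain map of the pair $(M,\bb M)$ which is chain homotopic to the identity. Thus $\omega(z)$ is the integral of the volume form over a smooth fundamental cycle. The same argument applies to each component of $\bb M$.

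\section{Geometric properties of large simplices}\label{simplices:sec}

In this section simplices may have vertices at infinity.

\begin{thm}[\cite{HM}, see also~\cite{Pe}]\label{HM:thm}
For $n\geq 2$, geodesic $n$-simplices in $\matH^n\cup\bb\matH^n$ have volume at most $v_n$, and only the regular ideal ones have volume $v_n$.
\end{thm}

The next lemma comes from~\cite{FFM} and is quoted in~\cite{BFP}. We prove it to keep the note self-contained. The use of inscribed balls follows~\cite{FFM}, and the continuity of the volume that we check along the way is a special case of a result of Luo~\cite{Luo}.

\begin{lemma}\label{angle:lemma}
For every $n\geq 4$ there is $\vare_n\in(0,1)$ such that every geodesic $n$-simplex of volume greater than $(1-\vare_n)v_n$ has all its dihedral angles in $(\pi/3,\pi/2)$.
\end{lemma}

\begin{proof}
A small horosphere about a vertex cuts the regular ideal $n$-simplex in a regular Euclidean $(n-1)$-simplex. Its dihedral angles are therefore equal to $\arccos\frac{1}{n-1}$, which lies in $(\pi/3,\pi/2)$ for $n\geq 4$. So it suffices to show that any sequence of nondegenerate simplices $\Delta_k$ with $\vol(\Delta_k)\to v_n$ has a subsequence whose dihedral angles converge to those of the regular ideal simplex.

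Let $r_k$ be the inradius of $\Delta_k$. The largest ball in $\Delta_k$ about a given interior point is tangent to a facet, so $\Delta_k$ is covered by the inward normal segments of length $r_k$ issuing from its facets. Hence
$$
\vol(\Delta_k)\leq (n+1)\,v_{n-1}\int_0^{r_k}\cosh^{n-1}s\,ds\ ,
$$
and $r_k$ is bounded away from $0$. After applying isometries, we may assume that all the $\Delta_k$ contain a fixed ball. We work in the Klein model, and pass to a subsequence along which the vertices $x_0^k,\ldots,x_n^k$ converge in the closed unit ball. The limits span a simplex $\Delta$ which contains the fixed ball, and so is nondegenerate.

Let $|\Delta_k|$ be the Euclidean volume of $\Delta_k$, and let $dt$ be the normalized Lebesgue measure on the standard $n$-simplex $T$. Then
$$
\vol(\Delta_k)=|\Delta_k|\int_T\Big(1-\Big|\sum_i t_ix_i^k\Big|^2\Big)^{-(n+1)/2}dt\ .
$$
Since the vertices of $\Delta$ are distinct, there is $\kappa>0$ independent of $k$ such that
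$$
1-\Big|\sum_i t_ix_i^k\Big|^2\geq \sum_i t_i|x_i^k|^2-\Big|\sum_i t_ix_i^k\Big|^2=\sum_{i<j}t_it_j|x_i^k-x_j^k|^2\geq\kappa\sum_{i<j}t_it_j\ .
$$
The last sum is comparable to the distance from $t$ to the nearest vertex of $T$. As $(n+1)/2<n$, its power with exponent $-(n+1)/2$ is integrable, and dominated convergence gives $\vol(\Delta)=v_n$. By Theorem~\ref{HM:thm}, $\Delta$ is regular and ideal. The half-spaces defining $\Delta_k$ converge to those defining $\Delta$, so the dihedral angles converge as well.
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}\label{proof:sec}

Let $n\geq 4$. The plan is to extend $\omega_\bb/v_{n-1}$ to a bounded cochain $\beta$ on $M$. For any such extension, $\delta\beta$ takes the value $\vol(\bb M)/v_{n-1}$ on fundamental cycles. We choose $\beta$ so that $\delta\beta\leq 0$ wherever $\omega$ is close to $v_n$. A small multiple of $\delta\beta$ can then be added to $\omega$ without exceeding $v_n$.

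\subsection*{The cochain}
Define a function on $[0,\pi]$ by
$$
\phi(t)=\begin{cases}
-1 & \text{if } t\in(0,\pi/3)\cup(\pi/2,2\pi/3),\\
+1 & \text{if } t\in(\pi/3,\pi/2)\cup(2\pi/3,\pi),\\
\phantom{+}0 & \text{otherwise.}
\end{cases}
$$
It satisfies $\phi(\pi-t)=-\phi(t)$.

Call an $(n-1)$-simplex $\tau$ of $\wdtM$ \emph{hinged} if it is nondegenerate and some wall $H$ contains exactly $n-1$ of its $n$ vertices. This wall is unique because walls are disjoint. The order of the vertices orients $\tau$, and so selects a unit normal: the one which, followed by a positive frame of $\tau$, gives a positive frame of $\matH^n$. Let $\angle\tau\in(0,\pi)$ be the angle, at any point of $\tau\cap H$, between this normal and the outward normal of $\wdtM$. For every $(n-1)$-simplex $\tau$ of $\wdtM$ we set
\begin{equation}\label{beta:eq}
\beta(\tau)=\begin{cases}
\omega_\bb(\tau)/v_{n-1} & \text{if $\tau$ lies in a wall},\\
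\phi(\angle\tau)/n & \text{if $\tau$ is hinged},\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
The function $\beta$ is invariant under deck transformations, and $|\beta|\leq 1$ by Theorem~\ref{HM:thm}. It is alternating, because exchanging two vertices of a hinged simplex replaces $\angle\tau$ by $\pi-\angle\tau$.

\begin{lemma}\label{key:lemma}
Let $\sigma$ be an $n$-simplex of $\wdtM$ with $\omega(\sigma)>0$ and with all dihedral angles in $(\pi/3,\pi/2)$. Then $\delta\beta(\sigma)\leq 0$.
\end{lemma}

\begin{proof}
Since $\sigma$ is positively oriented and $\beta$ is alternating, $\delta\beta(\sigma)$ is the sum of the values of $\beta$ on the facets of $\sigma$, each oriented so that its normal points out of $\sigma$. If every wall contains fewer than $n-1$ vertices of $\sigma$, all these values vanish. As $\sigma$ is nondegenerate, two cases remain.

\smallskip
\emph{A wall contains exactly $n$ vertices of $\sigma$.} The facet they span contributes at most $1$, and its outward normal is that of $\wdtM$. Each of the other $n$ facets $\tau$ is hinged, and meets this facet at a dihedral angle $\theta\in(\pi/3,\pi/2)$. Thus $\angle\tau=\pi-\theta\in(\pi/2,2\pi/3)$, and $\tau$ contributes $-1/n$. The sum is at most $0$.

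\smallskip
\emph{A wall $H$ contains exactly $n-1$ vertices of $\sigma$.} They span an $(n-2)$-face $F$, and the two facets $\tau,\tau'$ containing $F$ are hinged. Every other facet has $n-2$ vertices on $H$ and at most $2<n-1$ on any other wall, so it contributes $0$.

In a plane orthogonal to $F$, we see $\wdtM$ near $F$ as a half-plane. The facets $\tau,\tau'$ cut it into three consecutive sectors with angles $a,\theta,a'$, the middle one being $\sigma$. The outward normal of $\tau$ is obtained from that of $\wdtM$ by a rotation through $a$, so $\angle\tau=a$. By symmetry, $\angle\tau'=a'$. Now
$$
a+a'=\pi-\theta<2\pi/3\ ,
$$
so one of $a,a'$ lies in $(0,\pi/3)$. The corresponding facet contributes $-1/n$, and the other at most $1/n$.
\end{proof}

\subsection*{Conclusion of the proof}
With $\vare_n$ as in Lemma~\ref{angle:lemma}, set
$$
c=\omega+\lambda\,\delta\beta\ ,\qquad \lambda=\frac{\vare_nv_n}{n+1}\ .
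$$
Let $\sigma$ be an $n$-simplex of $\wdtM$. If $\omega(\sigma)>(1-\vare_n)v_n$, then Lemmas~\ref{angle:lemma} and~\ref{key:lemma} give $c(\sigma)\leq\omega(\sigma)\leq v_n$. Otherwise, the bound $|\delta\beta|\leq n+1$ gives
$$
c(\sigma)\leq(1-\vare_n)v_n+\lambda(n+1)=v_n\ .
$$
So $c\leq v_n$ everywhere, and since $c$ is alternating, $|c|\leq v_n$.

Now let $z$ be any fundamental cycle of $M$. Each simplex of $\bb z$ lifts to a wall, where $\beta=\omega_\bb/v_{n-1}$. By~\eqref{vol:eq},
$$
v_n\|z\|\geq c(z)=\omega(z)+\lambda\,\beta(\bb z)=\vol(M)+\frac{\lambda}{v_{n-1}}\vol(\bb M)\ .
$$
Taking the infimum over $z$ proves Theorem~\ref{main:thm}, with $\eta_n=\vare_n/((n+1)v_{n-1})$. \qed

\begin{rem}\label{constant:rem}
In fact $|\delta\beta|\leq 2$. If at most one facet of $\sigma$ lies in a wall, then $|\delta\beta(\sigma)|\leq 1+n\cdot\frac1n=2$. If two facets lie in walls, then they lie in the same wall because they share a vertex. This wall then contains $\sigma$, and $\delta\beta(\sigma)=\delta\omega_\bb(\sigma)/v_{n-1}=0$ by Stokes' theorem. We may therefore take $\lambda=\vare_nv_n/2$ above, and Theorem~\ref{main:thm} holds with
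$$
\eta_n=\frac{\vare_n}{2v_{n-1}}\ .
$$
\end{rem}

\begin{thebibliography}{FFM12}

\bibitem[BFP17]{BFP}
M.~Bucher, R.~Frigerio and C.~Pagliantini, \emph{A quantitative version of a theorem by Jungreis}, Geom. Dedicata \textbf{187} (2017); arXiv:1503.03837.

\bibitem[BFR26]{BFR}
M.~Bucher, S.~Francaviglia and G.~Rago, \emph{Angle cocycles, Euler characteristic, and simplicial volume of smooth manifolds}, preprint (2026), arXiv:2610.32342.

\bibitem[FFM12]{FFM}
S.~Francaviglia, R.~Frigerio and B.~Martelli, \emph{Stable complexity and simplicial volume of manifolds}, J. Topol. \textbf{5} (2012), 977--1010.

\bibitem[FP10]{FP}
R.~Frigerio and C.~Pagliantini, \emph{The simplicial volume of hyperbolic manifolds with geodesic boundary}, Algebr. Geom. Topol. \textbf{10} (2010), 979--1001.

\bibitem[Gro82]{Gromov}
M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

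\bibitem[HM81]{HM}
U.~Haagerup and H.~J.~Munkholm, \emph{Simplices of maximal volume in hyperbolic $n$-space}, Acta Math. \textbf{147} (1981), 1--11.

\bibitem[Jun97]{Jung}
D.~Jungreis, \emph{Chains that realize the Gromov invariant of hyperbolic manifolds}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 643--648.

\bibitem[Kue03]{Kuessner}
T.~Kuessner, \emph{Efficient fundamental cycles of cusped hyperbolic manifolds}, Pacific J. Math. \textbf{211} (2003), 283--313.

\bibitem[Luo06]{Luo}
F.~Luo, \emph{Continuity of the volume of simplices in classical geometry}, Commun. Contemp. Math. \textbf{8} (2006), 411--431.

\bibitem[Pey02]{Pe}
N.~Peyerimhoff, \emph{Simplices of maximal volume or minimal total edge length in hyperbolic space}, J. London Math. Soc. (2) \textbf{66} (2002), 753--768.

\bibitem[Thu79]{Thurston}
W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

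\end{thebibliography}

\end{document}
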